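\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kc}{K_{\rm cut}}
\newcommand{\Exc}{\mathcal{E}}

\title{The Critical Coupling for Phase-Locking in\\ Kuramoto Lattices with Random Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the coupling must grow with the side length $L$ for a lattice of Kuramoto oscillators with independent random frequencies to possess a phase-locked solution. Strogatz and Mirollo answered this question for chains in 1988, and in two dimensions the rate $\log L$ has been predicted. We prove that the rate is instead $(\log L)^{3/4}$. This follows from a deterministic theorem: on the square lattice, the elementary cut condition that is necessary for locking is also sufficient for stable locking, up to an absolute constant. For Gaussian frequencies we further show that $\log L$ is the threshold for solutions whose phase differences stay below a fixed acute angle, and that between the two thresholds the solutions we construct contain vortices. The proof treats the passage from large to small scales as a fast-slow system. In dimensions three and higher both thresholds have order $(\log L)^{1/2}$.
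\end{abstract}

\section{Introduction}

A network of Kuramoto oscillators on a finite connected graph is the system
\begin{equation}\label{Kuramoto}
	\dot\theta_x=\omega_x+K\sum_{y\sim x}\sin(\theta_y-\theta_x).
\end{equation}
Here $\theta_x\in\R/2\pi\Z$ is the phase at the vertex $x$, $\omega_x$ is its natural frequency, and $K>0$ is the coupling strength. Such systems describe weakly coupled limit cycles, and they appear in models of Josephson arrays and power grids \cite{Acebron,DB}. The first question to ask of (\ref{Kuramoto}) is whether it has a \emph{phase-locked} solution, in which all phases advance at one constant rate. That rate can only be the average $\bar\omega$ of the frequencies.

There is a simple obstruction. Summing (\ref{Kuramoto}) over a nonempty proper set $U$ of vertices cancels the interior edges and leaves the set $\partial U$ of edges with exactly one endpoint in $U$. Hence locking requires
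\begin{equation}\label{Cut}
	K\geq \Kc:=\max_{U}\frac{1}{|\partial U|}\Big|\sum_{x\in U}(\omega_x-\bar\omega)\Big|.
\end{equation}
On a chain this condition is also sufficient \cite{EK}. On a graph with cycles it is not, because the phase differences must sum to a multiple of $2\pi$ around each cycle. The general sufficient conditions in \cite{DB,JB} produce \emph{cohesive} solutions, meaning that neighbouring phases differ by less than $\pi/2$. The widely used test of \cite{DCB} is aimed at the same class.

Our interest lies in lattices of side $L$ with independent random frequencies, as introduced in \cite{SSK}. Strogatz and Mirollo \cite{SM} proved that on a chain the critical coupling has order $L^{1/2}$. They also proved that in every dimension the probability of locking at fixed $K$ tends to zero. To our knowledge the rate at which $K$ must grow in dimensions $d\geq2$ has remained open. The closest work is that of Lee, Tam, Refael, Rogers and Cross \cite{Lee}, who gave a non-rigorous derivation of the rate $\log L$ for $d=2$.

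In this work we determine the rate. On the square lattice we show that (\ref{Kuramoto}) has a stable phase-locked solution whenever $K\geq1000\Kc$, for arbitrary frequencies. For random frequencies the size of $\Kc$ is known from work on grid matching and lattice animals \cite{LS,Talagrand,DW}, and so the critical coupling has order $(\log L)^{3/4}$. For Gaussian frequencies we then prove that $\log L$ is the correct threshold for solutions that are cohesive with a fixed margin. No criterion confined to such solutions can therefore reach the true threshold. For $d\geq3$ the two thresholds have the same order.

Parts of our argument resemble Bramburger's stability analysis of Lambda-Omega lattices \cite{Bramburger}, which concerns identical oscillators. There the linearization about a locked state is read as a graph Laplacian with weights $\cos(\theta_y-\theta_x)$. The lack of a spectral gap is overcome by working with gradient semi-norms, and a rapidly contracting variable is slaved to a slow one. Here the weighted Laplacian shows that a minimizer of a suitable energy cannot have antipodal neighbours, and the semi-norms give estimates that do not depend on $L$. Our iteration over scales is analogous to a fast-slow splitting near the doubly periodic waves of \cite[Section~4.2]{Bramburger}, with the logarithm of the length scale in place of time.

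Several ideas are borrowed. Excluding an angle by a second variation recalls Mather's argument against invariant circles \cite{Mather}. The underlying effect is the pinning of lattice vortices, which was computed in \cite{LAT} and proved for other interaction potentials in \cite{ADGP,HO}. For cohesive solutions we use the excess decay and variance estimates of homogenization theory \cite{AL,NS,GO}, Bony's paralinearization \cite{Bony}, and a recursion from fractal percolation \cite{CCD}.

The remainder of the paper is arranged as follows. Section~\ref{sec:Spaces} fixes notation and collects standard tools. Section~\ref{sec:Main} states the main results, and Section~\ref{sec:Applications} derives their consequences, including the exponent $3/4$. The cut criterion is proved in Section~\ref{sec:Existence}, cohesive solutions are treated in Section~\ref{sec:Cohesive}, and Section~\ref{sec:Discussion} describes what remains open.

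\section{Spatial Settings}\label{sec:Spaces}

We orient each edge $e=(x,y)$ and write $\nabla\theta(e)=\theta_y-\theta_x$, with adjoint $\nabla^*$. On $\Z^d$ and on the torus $\T_L^d=(\Z/L\Z)^d$ edges point from $x$ to $x+\mathbf e_i$, so that functions on edges are vector fields. Scalar functions act on them componentwise. With $\eps:=1/K$, the function $\theta+\bar\omega t$ is phase-locked precisely when
\begin{equation}\label{Locked}
	\nabla^*\sin\nabla\theta=\eps(\omega-\bar\omega).
\end{equation}
We call it \emph{stable} if $\theta$ is a Lyapunov stable equilibrium in the frame rotating at rate $\bar\omega$.

An edge is \emph{antipodal} if its phase difference is $\pi$ modulo $2\pi$. Otherwise the difference has a unique representative $\alpha_e\in(-\pi,\pi)$. A state is \emph{$\gamma$-cohesive} if $|\alpha_e|\leq\gamma$ on every edge. A \emph{vortex} is a unit square around which the oriented sum of the $\alpha_e$ is a nonzero multiple of $2\pi$. If $\gamma<\pi/2$, a $\gamma$-cohesive state has no vortices.

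We write $\|\cdot\|_q$ for the $\ell^q$ norm and, following \cite{Bramburger}, introduce the semi-norms
\[
	Q_q(\psi):=\|\nabla\psi\|_q .
\]
For a square $B\subset\Z^2$ we denote by $\|f\|_{q,B}=(|B|^{-1}\sum_B|f|^q)^{1/q}$ the averaged norm, where edge functions are summed over the edges inside $B$. The concentric square with $t$ times the side, up to rounding, is $tB$. We write $X\lesssim Y$ if $X\leq CY$ with $C$ independent of $L$, $K$ and the size of any square involved. Wave vectors on $\T_r^d$ are taken in $(2\pi/r)\Z^d\cap(-\pi,\pi]^d$. Inverses of graph Laplacians act on functions of mean zero and are extended by zero on constants.

We require the following form of the max-flow min-cut theorem.

\begin{lem}[\cite{Gale}]\label{lem:Gale}
	Let $f$ be a function with zero sum on a finite connected multigraph, and let $\kappa\geq0$. There is an edge function $J$ with $\nabla^*J=f$ and $\|J\|_\infty\leq\kappa$ if, and only if, $|\sum_Uf|\leq\kappa|\partial U|$ for every set $U$ of vertices.
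\end{lem}

We also need two interior estimates.

\begin{lem}\label{lem:Interior}
	Fix $\lambda>0$. Let $B\subset\Z^2$ be a square of sufficiently large side $r$, and let $\beta\in\R$.
	\begin{itemize}
	\item[{\rm(1)}] If $\nabla^*(b\nabla\psi)=\beta$ at the interior sites of $B$, where $\lambda\leq b\leq1$, then
	\[
		\|\nabla\psi\|_{2,\frac12B}\lesssim r^{-1}\|\psi\|_{2,B}+r|\beta|.
	\]
	\item[{\rm(2)}] If $\nabla^*(a\nabla\psi)=\beta+\nabla^*f$ at these sites, where $a={\rm diag}(a_1,a_2)$ is constant and $\lambda\leq a_i\leq1$, then $\psi=h+w$ with
	\[
		\|w\|_{2,B}\lesssim r\|f\|_{4/3,B},\qquad
		\max_{\frac12B}\big(|\nabla h|+r|\nabla^2h|\big)\lesssim r^{-1}\|\psi\|_{2,B}+\|f\|_{4/3,B}+r|\beta|.
	\]
	\end{itemize}
\end{lem}

\begin{proof}
	The first statement is the Caccioppoli inequality, obtained by testing with $\zeta^2\psi$ for a cutoff $\zeta$ with $|\nabla\zeta|\lesssim1/r$.

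	For the second, identify $B$ with $\T_r^2$, set $f=0$ on the additional edges, and let $w$ be the mean-zero solution of $\nabla^*(a\nabla w)=\nabla^*f$. Its Fourier coefficients satisfy $|\hat w(k)|\lesssim|\hat f(k)|/|k|$. Since $\sum_{k\neq0}|k|^{-4}\lesssim r^4$, the H\"older and Hausdorff--Young inequalities give the bound on $w$. The function $h=\psi-w$ solves $\nabla^*(a\nabla h)=\beta$, and its finite differences solve the homogeneous equation. Repeated use of the Caccioppoli inequality on shrinking squares bounds the differences of order at most four in mean square. The discrete Sobolev embedding then gives the pointwise bound.
\end{proof}

Finally, we use three facts about a standard Gaussian vector $\omega$.
\begin{itemize}
	\item \emph{Concentration} \cite{Vershynin}. A $1$-Lipschitz function of $\omega$ deviates from its mean by more than $t$ with probability at most $2e^{-ct^2}$.
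	\item \emph{Sudakov's inequality} \cite{Vershynin}. If the differences of $n$ centred jointly Gaussian variables all have variance at least $v$, then their expected maximum is at least $c\sqrt{v\log n}$.
	\item \emph{Pisier's inequality} \cite{Pisier}. If $\Phi$ is a Lipschitz $C^1$ map between Euclidean spaces and $2\leq q<\infty$, then $\E\|\Phi-\E\Phi\|_2^q\leq C_q\E\|D\Phi\|_{\rm HS}^q$, where HS denotes the Hilbert--Schmidt norm.
\end{itemize}

\section{Hypotheses and Main Results}\label{sec:Main}

Our first result places no restriction on the frequencies, and only the graph is constrained.

\begin{hyp}\label{hyp:Graph}
	The graph is either a finite connected subset of $\Z^2$ with at least two sites, together with all of its nearest-neighbour edges, or a torus $\T_L^2$ with $L\geq6$.
\end{hyp}

\begin{thm}\label{thm:Cut}
	Assume Hypothesis~\ref{hyp:Graph}. If $K\geq1000\Kc$, then (\ref{Kuramoto}) has a phase-locked solution $\theta^*+\bar\omega t$ with the following properties:
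	\begin{enumerate}
		\item It is stable. For each $K$ and almost every $\omega$ satisfying the assumption, it is exponentially stable modulo a common rotation of the phases.
		\item If $\theta(0)=\theta^*+\psi$ with $Q_2(\psi)\leq\frac1{20}$, then no edge ever becomes antipodal, and $\theta(t)-\bar\omega t$ converges to a solution of (\ref{Locked}).
	\end{enumerate}
\end{thm}

Together with (\ref{Cut}), this locates the onset of locking to within an absolute constant, which we have not tried to optimize. We now let the frequencies be random.

\begin{hyp}\label{hyp:Random}
	The $\omega_x$ are independent with a common law, not depending on $L$, that has mean zero and variance one and satisfies $\E e^{c\omega_x^2}<\infty$ for some $c>0$.
\end{hyp}

After centring and scaling, this includes the Gaussian law and every nondegenerate bounded law. An event holds \emph{with high probability} if its probability tends to one as $L\to\infty$.

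\begin{thm}\label{thm:Threshold}
	Assume Hypothesis~\ref{hyp:Random}, and let the graph be $\{1,\dots,L\}^2$ or $\T_L^2$. There exist $c,C>0$, depending only on the law of $\omega_x$, such that with high probability:
	\begin{enumerate}
		\item there is no phase-locked solution for any $K\leq c(\log L)^{3/4}$;
		\item there is a stable phase-locked solution for every $K\geq C(\log L)^{3/4}$.
	\end{enumerate}
\end{thm}

Our last theorem shows what the prediction of \cite{Lee} does describe, and it also covers the higher dimensions.

\begin{thm}\label{thm:Cohesive}
	Let the $\omega_x$ be independent standard Gaussian variables on $\T_L^d$, $d\geq2$, and fix $\gamma\in(0,\pi/2)$. Set
	\[
		\ell_2(L)=\log L,\qquad \ell_d(L)=(\log L)^{1/2}\quad(d\geq3).
	\]
	There exist $c,C>0$, depending on $d$ and $\gamma$, such that for any deterministic sequence $K=K(L)$:
	\begin{enumerate}
		\item if $K\geq C\ell_d(L)$, then with high probability there is a $\gamma$-cohesive phase-locked solution;
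		\item if $K\leq c\ell_d(L)$, then with high probability there is none. For $d\geq3$ there is then no phase-locked solution of any kind.
	\end{enumerate}
\end{thm}

\begin{rmk}
	The linearization about a locked state is $-K\nabla^*\cos(\nabla\theta)\nabla$. For a cohesive state all weights are positive, so it is exponentially stable modulo rotation. For Gaussian frequencies the critical coupling for stable locking therefore has order $L^{1/2}$ on a chain by \cite{SM}, order $(\log L)^{3/4}$ for $d=2$, and order $(\log L)^{1/2}$ for $d\geq3$.
\end{rmk}

\section{Applications of the Main Results}\label{sec:Applications}

We first deduce Theorem~\ref{thm:Threshold} from Theorem~\ref{thm:Cut}. We then turn to the infinite lattice and to the structure of the solutions between the two thresholds.

\subsection{Random Frequencies}

Write $\partial_\infty U$ for the edge boundary of $U$ in $\Z^2$, and define
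\[
	Z_L(\omega)=\max_{\emptyset\neq U\subset\{1,\dots,L\}^2}\frac{|\sum_U\omega_x|}{|\partial_\infty U|}.
\]
Since $|\partial_\infty U|\geq4|U|^{1/2}$, this is a maximum of linear forms of Euclidean norm at most $\frac14$. Ding and Wirth \cite{DW}, in a result closely related to \cite{LS,Talagrand}, proved that for independent standard Gaussian variables $g_x$ and large $L$,
\begin{equation}\label{DingWirth}
	c(\log L)^{3/4}\leq\E Z_L(g)\leq C(\log L)^{3/4}.
\end{equation}
Their theorem is phrased for connected sets and without the absolute value. This is equivalent to (\ref{DingWirth}), since sums and boundaries are additive over components. Moreover, by concentration, a further maximum over signs or over translates changes the expectation by only $O(\sqrt{\log L})$.

\begin{proof}[Proof of Theorem~\ref{thm:Threshold}]
	We first show that $Z_L(\omega)$ has order $(\log L)^{3/4}$ with high probability. Talagrand's comparison inequality \cite[Section~8.6]{Vershynin} states that, for a subset $T$ of the unit ball,
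	\[
		\sup_{v\in T}|\langle\omega,v\rangle|\leq C\Big(\E\sup_{v\in T}|\langle g,v\rangle|+t\Big)
	\]
	with probability at least $1-2e^{-t^2}$. With (\ref{DingWirth}) this gives the upper bound.

	For the lower bound put $n=\lfloor L^{1/4}\rfloor$ and $r=\lfloor L/n\rfloor$, and take an $n\times n$ array of adjacent blocks of side $r$. By the $L^1$ form of the Berry--Esseen theorem, the block sums divided by $r$ can be coupled to independent standard Gaussian variables, each with expected error $O(1/r)$. Taking $U$ to be a union of blocks gives $Z_L(\omega)\geq Z_n(g)-Y$, where $Y\geq0$ and $\E Y\lesssim n^2/r\to0$. Now (\ref{DingWirth}) and concentration apply.

	It remains to compare $Z_L$ with $\Kc$. For both graphs $|\partial U|\leq|\partial_\infty U|$. In (\ref{Cut}) we may assume $|U|\leq L^2/2$, and we claim that then $|\partial_\infty U|\leq9|\partial U|$. It suffices to check this in the box, where $\partial U$ is smallest.

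	If $U$ contains no full row or column, each row or column meeting $U$ contains an edge of $\partial U$ and contributes at most two edges leaving the box. If $U$ contains a full row, at least $L/2$ columns meet both $U$ and its complement. Then $|\partial U|\geq L/2$, while at most $4L$ edges leave the box. A full column is handled in the same way, and the claim follows.

	Since $|U|/|\partial_\infty U|\leq L/4$, we conclude that
	\[
		Z_L-\tfrac14L|\bar\omega|\leq\Kc\leq9\big(Z_L+\tfrac14L|\bar\omega|\big).
	\]
	The variable $L\bar\omega$ has variance one, so the theorem follows from (\ref{Cut}) and Theorem~\ref{thm:Cut}.
\end{proof}

\subsection{The Infinite Lattice}

Because the constant in Theorem~\ref{thm:Cut} does not depend on the size of the graph, we can characterize the frequency patterns on $\Z^2$ that can be locked at all.

\begin{cor}
	Let $\omega:\Z^2\to\R$ and $\Omega\in\R$. System (\ref{Kuramoto}) on $\Z^2$ has a solution of the form $\theta+\Omega t$ for some $K>0$ if, and only if,
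	\[
		\kappa:=\sup_{U\neq\emptyset\ {\rm finite}}\frac{|\sum_U(\omega_x-\Omega)|}{|\partial_\infty U|}<\infty.
	\]
	In that case such a solution exists for every $K\geq1000\kappa$.
\end{cor}

\begin{proof}
	Necessity follows as in (\ref{Cut}). For sufficiency take a square $B$ and collapse its complement to a single vertex. Lemma~\ref{lem:Gale} gives $J$ with $\|J\|_\infty\leq\kappa$ and $\nabla^*J=\omega-\Omega$ on $B$. Restrict $J$ to the edges inside $B$ and let $\omega^B=\nabla^*J$, now computed in the graph $B$. These frequencies have mean zero, satisfy $\Kc\leq\kappa$, and equal $\omega-\Omega$ at interior sites. Apply Theorem~\ref{thm:Cut} and take a pointwise convergent subsequence of the phases as $B$ increases to $\Z^2$.
\end{proof}

\subsection{Rotating Waves}

A vortex is the core of a rotating wave of the kind studied in \cite{Bramburger1,Bramburger}. Between the two thresholds such cores are present in our solutions.

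\begin{cor}\label{cor:Vortex}
	Consider independent standard Gaussian frequencies on $\T_L^2$. There exist $c,C>0$ such that, if $C(\log L)^{3/4}\leq K(L)\leq c\log L$, then with high probability the stable solution constructed in Section~\ref{sec:Existence} has a vortex.
\end{cor}

\begin{proof}
	By Lemma~\ref{lem:Vortex} below, when $\Kc/K$ is small and $L$ is large this solution either has a vortex or is $\frac\pi4$-cohesive. Theorem~\ref{thm:Cohesive} excludes the second case.
\end{proof}

\section{Existence and Stability of a Phase-Locked Solution}\label{sec:Existence}

System (\ref{Kuramoto}) is locally a gradient flow, but its potential is multivalued on the torus of phases and has no minimum. We use a bounded flow to distribute the frequencies over the edges, and then make the potential single-valued by cutting it where an edge is antipodal. The main step is to show that minimizers stay away from the cut.

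\subsection{Existence of the Solution}

Assume Hypothesis~\ref{hyp:Graph} and $K\geq1000\Kc$. By Lemma~\ref{lem:Gale} there is an edge function $J$ with
\begin{equation}\label{Flow}
	\nabla^*J=\eps(\omega-\bar\omega),\qquad\|J\|_\infty\leq\Kc/K.
\end{equation}
Define
\[
	W_e(s)=\min\big\{1-\cos\alpha-J_e\alpha:\ \alpha\in[-\pi,\pi],\ \alpha\equiv s \bmod 2\pi\big\},
	\qquad F(\theta)=\sum_eW_e(\nabla\theta(e)).
\]
The function $F$ is lower semicontinuous on the compact torus of phases, so it attains its minimum $F_*$ at some $\theta^*$. Let $\mathcal O$ be the open set of states with no antipodal edge. On $\mathcal O$ the function $F$ is real analytic, with
\begin{equation}\label{Gradient}
	{\rm grad}\,F=\nabla^*\sin\nabla\theta-\eps(\omega-\bar\omega),\qquad
	{\rm Hess}\,F=\nabla^*\cos(\nabla\theta)\nabla.
\end{equation}

\begin{lem}\label{lem:Barrier}
	If $\theta\notin\mathcal O$, then $F(\theta)\geq F_*+\frac1{600}$.
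\end{lem}

\begin{proof}
	Choose coordinates so that the edge $e_0$ joining $(0,0)$ and $(1,0)$ is antipodal. Define $\chi$ by
	\[
		\chi(1,0)=0.3,\quad\chi(2,0)=\chi(1,\pm1)=0.1,\qquad
		\chi(0,0)=-0.3,\quad\chi(-1,0)=\chi(0,\pm1)=-0.1,
	\]
	and $\chi=0$ elsewhere. Sites that are not in the graph are ignored. Put $h_e=|\nabla\chi(e)|$. In the full lattice the nonzero values of $h_e$ are:
	\begin{itemize}
		\item $0.6$ on $e_0$;
		\item $0.2$ on the three other edges of each of the two unit squares containing $e_0$;
		\item $0.2$ on the two edges that continue $e_0$ in a straight line;
		\item $0.1$ on fourteen further edges.
	\end{itemize}

	Let $\alpha_e\in[-\pi,\pi]$ attain the minimum defining $W_e(\nabla\theta(e))$, and call $e$ \emph{exposed} if $|\alpha_e|+h_e>\pi$. At most one of $\alpha_e\pm h_e$ leaves $[-\pi,\pi]$, and this happens only when $e$ is exposed. Shifting that value by $2\pi$ costs at most $2\pi|J_e|$. Hence
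	\[
		T_e:=\tfrac12W_e(\alpha_e+h_e)+\tfrac12W_e(\alpha_e-h_e)-W_e(\alpha_e)
		\leq(1-\cos h_e)\cos\alpha_e+\frac{\pi}{1000}\mathbf 1_{\{e\ {\rm exposed}\}}.
	\]
	An exposed edge $e\neq e_0$ has $\cos\alpha_e\leq-\cos0.2<-0.98$. Since $\pi/1000<1-\cos0.1$, it follows that $T_e\leq1-\cos h_e$ for every $e\neq e_0$. If $e$ is exposed and $h_e=0.2$, we even have $T_e\leq-\frac12(1-\cos0.2)$.

	We claim that the three other edges of a unit square containing $e_0$ contribute at most $\frac32(1-\cos0.2)$ in total. If a corner of the square is missing from the graph, at most one of these edges is present. If one of them is exposed, the claim follows from the bounds just given. In the remaining case, represent the phases at the four corners, in order, by unit vectors $v_0,v_1,v_2,-v_0$. The sum of the three cosines is
	\[
		v_0\cdot v_1+v_1\cdot v_2-v_2\cdot v_0=\tfrac32-\tfrac12|v_0-v_1+v_2|^2\leq\tfrac32,
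	\]
	which proves the claim.

	Summing over all edges now gives
	\[
	\begin{split}
		F_*-F(\theta)&\leq\tfrac12F(\theta+\chi)+\tfrac12F(\theta-\chi)-F(\theta)\\
		&\leq-(1-\cos0.6)+\frac\pi{1000}+5(1-\cos0.2)+14(1-\cos0.1)\\
		&\leq-0.17466+0.00315+0.09967+0.06995<-\frac1{600}.\qedhere
	\end{split}
	\]
\end{proof}

In particular $\theta^*\in\mathcal O$, and so (\ref{Gradient}) shows that $\theta^*$ solves (\ref{Locked}).

\subsection{Stability of the Solution}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:Cut}]
	On $\mathcal O$, and in the rotating frame, (\ref{Kuramoto}) reads $\dot\theta=-K\,{\rm grad}\,F$. A local minimizer of a real analytic function is Lyapunov stable for its gradient flow \cite{AK}, so $\theta^*$ is stable. By Sard's theorem, for almost every $\omega$ the right side of (\ref{Locked}) is a regular value of the map $\theta\mapsto\nabla^*\sin\nabla\theta$ into the functions of mean zero. The Hessian at $\theta^*$ is then positive definite on that space, which gives exponential stability modulo rotation.

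	By Lemma~\ref{lem:Barrier} the compact set $\mathcal C=\{F\leq F_*+\frac1{800}\}$ lies in $\mathcal O$, and it is therefore forward invariant. Let $Q_2(\psi)\leq\frac1{20}$. As long as the segment $\theta^*+t\psi$, $0\leq t\leq1$, remains in $\mathcal O$, formula (\ref{Gradient}) gives
	\[
		F(\theta^*+t\psi)\leq F_*+\tfrac12Q_2(\psi)^2\leq F_*+\tfrac1{800}.
	\]
	Since $\mathcal C$ is closed and $\mathcal O$ is open, the whole segment lies in $\mathcal C$. The solution starting at $\theta^*+\psi$ thus stays in $\mathcal C$. By \L{}ojasiewicz's theorem, a trajectory of an analytic gradient flow that stays in a compact set converges to a critical point (see \cite{AK}).
\end{proof}

Taking $\psi$ to be supported at one site shows in addition that the angles of $\theta^*$ satisfy
\begin{equation}\label{Gap}
	|\alpha_e|\leq\pi-\tfrac1{40}.
\end{equation}
We use this to prove the lemma needed for Corollary~\ref{cor:Vortex}.

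\begin{lem}\label{lem:Vortex}
	There exist $\delta_1,L_1>0$ such that, if $L\geq L_1$ and $\|J\|_\infty\leq\delta_1$, every minimizer of $F$ on $\T_L^2$ without vortices is $\frac\pi4$-cohesive.
\end{lem}

\begin{proof}
	Otherwise there are vortex-free minimizers with $L\to\infty$, $\|J\|_\infty\to0$, and an angle of modulus greater than $\pi/4$ at the origin. Each lifts to a real function on $\Z^2$ that vanishes at the origin and has gradient $\alpha$. A subsequence converges pointwise to a nonconstant $\theta:\Z^2\to\R$ with $\nabla^*\sin\nabla\theta=0$. By (\ref{Gap}), this equation has the form $\nabla^*(b\nabla\theta)=0$ with $b\leq1$ bounded away from zero.

	Let $B_r$ be the square of side $r$ about the origin and put $D(r)=\|\nabla\theta\|_{2,B_r}$. Compare each minimizer with the state obtained by making its phases constant on $B_r$. In the limit this gives $\sum_{B_r}(1-\cos\nabla\theta)\lesssim r$, and so $D(r)\lesssim r^{-1/2}$.

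	Next, $\nabla^*\nabla\theta=\nabla^*f$ with $f=\nabla\theta-\sin\nabla\theta$. Since $|f|\lesssim|\nabla\theta|^{3/2}$, we have $\|f\|_{4/3,B_r}\lesssim D(r)^{3/2}$. Apply Lemma~\ref{lem:Interior}(2) and the Poincar\'e inequality on $B_r$, and then Lemma~\ref{lem:Interior}(1) on $B_{2r'}$. For large $r'\leq r/4$ we obtain
	\[
		D(r')\lesssim D(r)+(r/r')^2D(r)^{3/2}.
	\]
	For $r=\lceil(r')^{8/7}\rceil$ this gives $D(r')\leq CD(r)$. After $j$ iterations, $D(r')\lesssim C^j(r')^{-(8/7)^j/2}$, which tends to zero as $j\to\infty$. Hence $\theta$ is constant, a contradiction.
\end{proof}

\subsection{Other Networks}

The same mechanism works on many sparse graphs. Let $R_e$ be the effective resistance between the endpoints of $e$ when every edge has unit resistance.

\begin{prop}\label{prop:Networks}
	For each $R\in(\frac12,1]$ there is a constant $C_R$ with the following property. On any finite connected graph with $R_e\geq R$ for all $e$, system (\ref{Kuramoto}) has a stable phase-locked solution whenever $K\geq C_R\Kc$.
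\end{prop}

\begin{proof}
	Choose $\eta\in(0,\pi/2)$ with $\cos\eta>R^{-1}-1$, and a smooth $2\pi$-periodic function $s$ with $s(\alpha)=\alpha$ for $|\alpha|\leq\pi-\eta$. Take $C_R$ so large that $\|s''\|_\infty/C_R<\cos\eta-(R^{-1}-1)$. With $J$ as in (\ref{Flow}), replace $W_e$ by $1-\cos\alpha-J_es(\alpha)$. Then $W_e''\leq1$ everywhere, and $W_e''<-(R^{-1}-1)$ when $\pi-\eta\leq|\alpha|\leq\pi$.

	Suppose that a minimizer of the new energy has an edge $e$ in this last range. By the Dirichlet principle there is a function $\chi$ with $\nabla\chi(e)=1$ and $Q_2(\chi)^2=1/R_e$. The second variation in this direction is less than $-(R^{-1}-1)+(R_e^{-1}-1)\leq0$, which is impossible. Near the minimizer the energy is therefore analytic and satisfies (\ref{Gradient}), and we conclude as before.
\end{proof}

This covers every finite connected subgraph of the honeycomb lattice, where $R_e\geq\frac23$. The infinite square lattice has $R_e=\frac12$ exactly, which is why Lemma~\ref{lem:Barrier} needs the constraint around the two unit squares.

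\section{Cohesive Solutions}\label{sec:Cohesive}

We now prove Theorem~\ref{thm:Cohesive}, so the frequencies are standard Gaussian throughout. Let $\sigma$ be the $C^1$ function that equals $\sin$ on $[-\gamma,\gamma]$ and is affine on each of the two remaining half-lines. Then $\cos\gamma\leq\sigma'\leq1$, and $\sigma'$ is $1$-Lipschitz. By strict convexity, for each constant vector $p$ the equation
\begin{equation}\label{Corrector}
	\nabla^*\sigma(p+\nabla\phi_p)=\eps(\omega-\bar\omega)
\end{equation}
has a unique real solution of mean zero on a torus. By the implicit function theorem it is a $C^1$ function of $\omega$, with derivative $\eps(\nabla^*b\nabla)^{-1}$, where $b=\sigma'(p+\nabla\phi_p)$. Translation invariance gives $\E\phi_p=0$.

\subsection{Nonlinear Estimates}

To prove the existence statement it suffices to show that $g:=\nabla\phi_0$ satisfies $\|g\|_\infty\leq\gamma$ with high probability. We may decrease $\gamma$, and so we may assume that $\delta:=1-\cos\gamma$ is small. In this subsection implicit constants do not depend on $\gamma$.

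Let $\mathcal P=\nabla(\nabla^*\nabla)^{-1}\nabla^*$. Its symbol satisfies the Mikhlin bounds. By Calder\'on--Zygmund theory \cite{Stein} it is bounded, uniformly in $L$, on $\ell^q$ for $1<q<\infty$ and with respect to
\[
	\|f\|_{\rm BMO}=\max_{B}\min_c\|f-c\|_{2,B},
\]
where $B$ ranges over the squares in the torus.

\begin{proof}[Proof of Theorem~\ref{thm:Cohesive} for $d\geq3$]
	The gradient of $g(e)$ with respect to $\omega$ is $\eps v$, where $v$ has mean zero and solves $\nabla^*(b\nabla v)=\nabla^*\mathbf 1_e$. Thus
	\[
		\nabla v=\mathcal P\mathbf 1_e+\mathcal P\big((1-b)\nabla v\big).
	\]
	Let $q=2d/(d+2)$, which exceeds one. Since $|1-b|\leq\delta$, we obtain $Q_q(v)\lesssim1$ for small $\delta$. The Sobolev inequality gives $\|v\|_2\lesssim Q_q(v)\lesssim1$. Hence $g(e)$ is centred and $C\eps$-Lipschitz in $\omega$. Concentration and a union bound give $\|g\|_\infty\lesssim\eps\sqrt{\log L}$ with high probability, which proves the first statement.

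	For the second, take $U$ to be a single site in (\ref{Cut}). This gives $\Kc\geq\max_x|\omega_x-\bar\omega|/(2d)$, which is at least $c\sqrt{\log L}$ with high probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cohesive}(1) for $d=2$]
	Put $N(s)=s-\sigma(s)$ and $g^0=\eps\nabla(\nabla^*\nabla)^{-1}\omega$. Then
	\begin{equation}\label{FixedPoint}
		g=g^0+\mathcal PN(g).
	\end{equation}
	Since $N$ is $\delta$-Lipschitz, $\|g\|_{\rm BMO}\leq2\|g^0\|_{\rm BMO}$ for small $\delta$.

	Let $\Pi_0,\dots,\Pi_n$, with $n\lesssim\log L$, be smooth Littlewood--Paley multipliers supported where $|k|$ is comparable to $2^{-j}$, which sum to the identity on functions of mean zero. Let $\tilde\Pi_j$ be multipliers of the same kind with $\tilde\Pi_j\Pi_j=\Pi_j$. The kernels of $\Pi_j$, $\tilde\Pi_j$ and $\tilde\Pi_j\mathcal P$ are bounded by a multiple of
	\[
		w_j(x)=4^{-j}(1+2^{-j}|x|)^{-3},
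	\]
	and $w_j*w_j\lesssim w_j$. Set $M_j=w_j*|\Pi_jg|$ and $M_j^0=w_j*|\Pi_jg^0|$, so that $|\Pi_jg|\lesssim M_j$.

	Fix $x$ and let $c$ be the average of $g$ over a square about $x$ of side comparable to $2^j$. Summing over dyadic annuli gives $(w_j*|g-c|^2)(x)\lesssim\|g\|_{\rm BMO}^2$. Now expand $N(g)$ to first order about $c$. Since $\Pi_j$ annihilates constants,
	\[
		|\Pi_jN(g)(x)|\leq\delta|\Pi_jg(x)|+C\|g\|_{\rm BMO}^2.
	\]
	Apply $\Pi_j$ to (\ref{FixedPoint}), take absolute values and convolve with $w_j$. The result is $M_j\leq M_j^0+C\delta M_j+C\|g\|_{\rm BMO}^2$. For small $\delta$ we absorb the middle term and sum over $j$ to find
	\begin{equation}\label{SupBound}
		\|g\|_\infty\lesssim\max_x\sum_jM_j^0(x)+\|g^0\|_{\rm BMO}^2\log L.
	\end{equation}

	Each $\Pi_jg^0(x)$ has variance $O(\eps^2)$, so $\E\sum_jM_j^0(x)\lesssim\eps\log L$. Moreover,
	\[
		M_j^0(x)\leq\|w_j\|_2\|\Pi_jg^0\|_2\lesssim\eps\|\Pi_j\omega\|_2,
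	\]
	so the sum is a semi-norm of $\omega$ with Lipschitz constant $O(\eps\sqrt{\log L})$. The first term in (\ref{SupBound}) is therefore $O(\eps\log L)$ with high probability.

	For each square $B$, the semi-norm $\min_c\|g^0-c\|_{2,B}$ has mean $O(\eps\sqrt{\log L})$. By the Poincar\'e inequality it is at most $C\|\nabla g^0\|_2\lesssim\eps\|\omega\|_2$, so its Lipschitz constant is $O(\eps)$. There are at most $L^3$ squares, and hence $\|g^0\|_{\rm BMO}\lesssim\eps\sqrt{\log L}$ with high probability. Altogether $\|g\|_\infty\lesssim\eps\log L+(\eps\log L)^2$, which is below $\gamma$ once $K/\log L$ is large.
\end{proof}

\subsection{Slaving to the Local Wave Vector}

It remains to prove nonexistence for $d=2$. By Theorem~\ref{thm:Threshold} we may assume from now on that
\begin{equation}\label{Range}
	(\log L)^{2/3}\leq K\leq\log L,
\end{equation}
and that $L$ is large. Constants may now depend on $\gamma$.

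The plan is as follows. Along a decreasing sequence of squares, a cohesive solution stays close to the family $p\cdot x+\phi_p$, which plays the part of a slow manifold. The distance to this family is the fast variable. The wave vector $p$ is the slow variable, and the squares can be chosen so that $p_1$ increases at a rate of order $\eps$ per unit of logarithmic scale. Since cohesion keeps $p$ bounded, $\eps\log L$ must be bounded.

Let $B$ be a square of side $r\in[K,L]$. We identify it with $\T_r^2$ and define $\phi_p$ by (\ref{Corrector}), using only the frequencies in $B$ and their average $\bar\omega_B$. Let $u_p$ be the mean-zero solution of the linearized problem
\[
	\nabla^*(a\nabla u_p)=\omega-\bar\omega_B,\qquad a={\rm diag}(\sigma'(p_1),\sigma'(p_2)).
\]
In the norms of these periodic functions we include all edges of the torus.

\begin{lem}\label{lem:Slaving}
	For each $q\in[2,\infty)$, uniformly in $p$,
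	\[
		\big(\E\|\nabla\phi_p\|_{2,B}^q\big)^{1/q}\leq C_qK^{-1/4},\qquad
		\big(\E\|\phi_p-\eps u_p\|_{2,B}^q\big)^{1/q}\leq C_q\,\eps rK^{-1/8}.
	\]
\end{lem}

\begin{proof}
	Testing (\ref{Corrector}) with $\phi_p$ gives $Q_2(\phi_p)\lesssim\eps\|\nabla(\nabla^*\nabla)^{-1}\omega\|_2$. The entries of this Gaussian field have variance $O(\log r)$, and $\eps\sqrt{\log r}\leq K^{-1/4}$ by (\ref{Range}). This proves the first bound.

	The function $\phi_p-\eps u_p$ has expectation zero. With $G_a=(\nabla^*a\nabla)^{-1}$ and $G_b=(\nabla^*b\nabla)^{-1}$, its derivative in $\omega$ is
	\[
		\eps(G_b-G_a)=\eps\,(G_b\nabla^*)\,(a-b)\nabla G_a.
	\]
	We estimate both factors in the Schatten norm $\|T\|_{S_4}=\|TT^*\|_{\rm HS}^{1/2}$. As quadratic forms, $G_b\nabla^*\nabla G_b\leq C(\nabla^*\nabla)^{-1}$, and the right side has Hilbert--Schmidt norm $O(r^2)$. Thus $\|G_b\nabla^*\|_{S_4}\lesssim r$.

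	In the same way, $H=\nabla G_a^2\nabla^*$ has $\|H\|_{\rm HS}\lesssim r^2$. Since $H$ commutes with translations, each of its rows has squared norm $O(r^2)$. Put $f=a-b$, so that $|f|\leq\min\{1,|\nabla\phi_p|\}$. Then
	\[
		\|f\nabla G_a\|_{S_4}^4=\sum_{e,e'}f(e)^2f(e')^2H(e,e')^2\lesssim r^2\sum_ef(e)^4\lesssim r^4\|\nabla\phi_p\|_{2,B}^2.
	\]
	H\"older's inequality for Schatten norms yields $\|G_b-G_a\|_{\rm HS}\lesssim r^2\|\nabla\phi_p\|_{2,B}^{1/2}$. The second bound now follows from Pisier's inequality and the first bound, since $\|\cdot\|_{2,B}=r^{-1}\|\cdot\|_2$.
\end{proof}

\subsection{Linear Estimates}

Set
\[
	m=\lfloor K^{1/100}\rfloor,\qquad\Lambda=(\log K)^{2/3},\qquad
	\rho=\lfloor r/m^3\rfloor,\qquad s=\lfloor r/(10m^2)\rfloor.
\]
The \emph{children} of $B$ are the $m^4$ squares of side $\rho$ with lower left corners $x_B+si$, where $i\in\{1,\dots,m^2\}^2$ and $x_B$ is a central site of $B$. They are disjoint and lie in $\frac14B$. For a child $B'$ with corner $x'$, we define the slope $S(u,B')\in\R^2$ by
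\[
	S_i(u,B')=\rho^{-1}\big(u(x'+\rho\mathbf e_i)-u(x')\big).
\]
The distance of a function from the waves with wave vector $p$ is measured by
\[
	\Exc(u,B,p)=r^{-1}\min_c\|u-p\cdot x-c\|_{2,B},
\]
and likewise on $B'$, with $\rho$ in place of $r$.

Let $\mathcal N=\eps\Z^2\cap[-2,2]^2$. We call $B$ \emph{good} if the following hold for every $p\in\mathcal N$:
\begin{itemize}
	\item[(G1)] $\|\nabla\phi_p\|_{2,B}\leq K^{-1/5}$ and $\|\phi_p-\eps u_p\|_{2,B}\leq\eps rK^{-1/10}$;
	\item[(G2)] $r|\bar\omega_B|\leq\Lambda$, $\|u_p\|_{2,B}\leq\Lambda r$, and $\Exc(u_p,B',S(u_p,B'))\leq\Lambda$ for every child $B'$;
	\item[(G3)] at least two children satisfy $S_1(u_p,B')\geq c_1\log m$.
\end{itemize}

\begin{lem}\label{lem:Good}
	There is a choice of $c_1>0$, depending only on $\gamma$, such that for large $L$ every square of side $r\in[K,L]$ is good with probability at least $1-1/K$.
\end{lem}

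\begin{proof}
	Since $|\mathcal N|\lesssim K^2$, it suffices to bound the probability of failure for a fixed $p$ by $O(K^{-4})$. For (G1) this follows from Lemma~\ref{lem:Slaving} with $q=200$ and Markov's inequality. For the other conditions we use that every linear functional $l$ satisfies
	\begin{equation}\label{Variance}
		{\rm Var}\,l(u_p)\asymp r^{-2}\sum_{k\neq0}|k|^{-4}\,|l(e^{{\rm i}k\cdot x})|^2,
	\end{equation}
	where $\asymp$ denotes two-sided bounds up to constants.

	\underline{Condition (G2).} Formula (\ref{Variance}) gives ${\rm Var}\,u_p(x)\lesssim r^2$. For $y\in B'$, the functional
	\[
		l(u)=u(y)-u(x')-S(u,B')\cdot(y-x')
	\]
	annihilates affine functions. Hence $|l(e^{{\rm i}k\cdot x})|\lesssim\min\{1,\rho^2|k|^2\}$, and its variance is $O(\rho^2)$. Each of the quantities $r|\bar\omega_B|$, $r^{-1}\|u_p\|_{2,B}$ and $\Exc(u_p,B',S(u_p,B'))$ is thus a semi-norm of $\omega$ with bounded second moment. It exceeds $\Lambda$ with probability at most $2e^{-c\Lambda^2}$, which is smaller than any power of $1/K$.

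	\underline{Condition (G3).} Take two children whose corners differ by $z$, so that $s\leq|z|_\infty\leq r/10$. By (\ref{Variance}), the difference of their slopes $S_1$ has variance at least
	\[
		cr^{-2}\sum_{0<|k|_\infty\leq1/\rho}k_1^2|k|^{-4}(1-\cos k\cdot z).
	\]
	For $100/s\leq\kappa\leq1/(2\rho)$, summing a geometric series shows that the average of $\cos k\cdot z$ over the wave vectors in $[\kappa,2\kappa)^2$ is at most $\frac12$. Each dyadic $\kappa$ in this range therefore contributes a positive constant, and the variance is at least $c\log m$. Divide the array of children into $m^2$ groups, each an $m\times m$ block. By Sudakov's inequality, the maximum of $S_1$ over a group has expectation at least $2c_1\log m$ for some $c_1>0$.

	Now fix $\lfloor m^2/2\rfloor$ of the groups and let $Y$ be the average of their maxima. We claim that $Y$ is $O(1)$-Lipschitz in $\omega$. It is the maximum, over all selections of one child from each group, of the averaged slope. It therefore suffices to bound the variance for each selection.

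	Let $\mu$ be the uniform probability measure on the selected corners. For dyadic $\kappa\geq2\pi/r$, let $\nu$ be the uniform probability measure on a square of side $\max\{1,\lfloor1/(2\kappa)\rfloor\}$. Then $|\hat\nu(k)|\geq\frac12$ for $|k|\leq\kappa$. Since $\mu$ has at most one atom in each cell of a grid of spacing $ms\asymp r/m$, Parseval's identity gives
	\[
		r^{-2}\sum_{|k|\leq\kappa}|\hat\mu(k)|^2\leq4\|\mu*\nu\|_2^2\leq4\|\mu*\nu\|_\infty\lesssim\kappa^2\big(m^{-2}+(\kappa r)^{-2}\big).
	\]
	By (\ref{Variance}) the variance of the averaged slope is bounded by a multiple of
	\[
		\sum_{\kappa}\big(m^{-2}+(\kappa r)^{-2}\big)\min\{1,(\rho\kappa)^{-2}\}\lesssim1+m^{-2}\log m,
	\]
	which proves the claim.

	Concentration now gives $Y\geq c_1\log m$ outside an event of probability at most $2e^{-c(\log m)^2}$. Applying this to two disjoint collections of groups proves (G3).
\end{proof}

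\subsection{Drift of the Wave Vector}

The next lemma carries out one step of the fast-slow iteration. Here $\bar\omega$ is the average over the whole of $\T_L^2$.

\begin{lem}\label{lem:Step}
	Let $B$ be good and assume $|\bar\omega|\leq\Lambda/L$. Suppose that $\theta:B\to\R$ has $|\nabla\theta|\leq\gamma$ on every edge and solves (\ref{Locked}) at the interior sites, and that $\Exc(\theta,B,p)\leq2\eps\Lambda$ for some $p\in\mathcal N$. Then for every child $B'$ there exists $p'\in\mathcal N$ with
	\[
		\Exc(\theta,B',p')\leq2\eps\Lambda,\qquad|p'-p-\eps S(u_p,B')|\lesssim\eps\Lambda.
	\]
\end{lem}

\begin{proof}
	Write $\theta=c+p\cdot x+\phi_p+\psi$, with $c$ attaining the minimum in $\Exc(\theta,B,p)$. By (G1) and (G2), $\|\psi\|_{2,B}\leq4\eps\Lambda r$. Subtracting (\ref{Corrector}) from (\ref{Locked}) gives, at interior sites,
	\[
		\nabla^*(b\nabla\psi)=\beta:=\eps(\bar\omega_B-\bar\omega),\qquad
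		b=\int_0^1\sigma'(p+\nabla\phi_p+t\nabla\psi)\,{\rm d}t,
	\]
	where $r|\beta|\leq2\eps\Lambda$. Lemma~\ref{lem:Interior}(1) yields $\|\nabla\psi\|_{2,\frac12B}\lesssim\eps\Lambda$.

	Since $|b-a|\leq\min\{1,|\nabla\phi_p|+|\nabla\psi|\}$, condition (G1) gives $\|b-a\|_{4,\frac12B}\lesssim K^{-1/10}$. By H\"older's inequality, $f=(a-b)\nabla\psi$ then satisfies $\|f\|_{4/3,\frac12B}\lesssim\eps\Lambda K^{-1/10}$. We apply Lemma~\ref{lem:Interior}(2) on $\frac12B$ to the equation $\nabla^*(a\nabla\psi)=\beta+\nabla^*f$. This gives $\psi=h+w$ with
	\[
		\|w\|_{2,\frac12B}\lesssim\eps\Lambda rK^{-1/10},\qquad
		\max_{\frac14B}\big(|\nabla h|+r|\nabla^2h|\big)\lesssim\eps\Lambda.
	\]

	On a child $B'$ we therefore have
	\[
		\theta=c+p\cdot x+\eps u_p+h+(w+\phi_p-\eps u_p).
	\]
	The term in parentheses contributes at most $C(r/\rho)^2\eps\Lambda K^{-1/10}=o(\eps)$ to $\Exc$ on $B'$, since $(r/\rho)^2\lesssim K^{6/100}$. The function $h$ differs on $B'$ by $O(\eps\Lambda\rho^2/r)=o(\eps\rho)$ from an affine function of slope $p_h$, where $|p_h|\lesssim\eps\Lambda$.

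	Let $p'$ be a point of $\eps\Z^2$ nearest to $p+\eps S(u_p,B')+p_h$. Then (G2) gives
	\[
		\Exc(\theta,B',p')\leq\eps\Lambda+O(\eps)\leq2\eps\Lambda.
	\]
	Finally, average the differences $\theta(x+\lfloor\rho/2\rfloor\mathbf e_i)-\theta(x)$ over the pairs of such sites in $B'$. This shows that $|p_i'|\leq\gamma+C\eps\Lambda<2$, so $p'\in\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cohesive}(2) for $d=2$]
	Identify $\T_L^2$ with a square $B_0$ and form successive generations of children. Stop at the first generation $n$ whose side is less than $K$. By (\ref{Range}), $n\log m\geq c\log L$.

	Call every square of generation $n$ \emph{excellent}. Call an earlier square excellent if it is good and at most one of its children is not excellent. This property depends only on the frequencies in the square, so it is independent for distinct children. By Lemma~\ref{lem:Good}, the probability $q_j$ that a square of generation $j$ is not excellent satisfies
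	\[
		q_n=0,\qquad q_j\leq K^{-1}+m^8q_{j+1}^2.
	\]
	It follows by induction that $q_j\leq2/K$ for all $j$. Thus, with high probability, $B_0$ is excellent and $|\bar\omega|\leq\Lambda/L$. We work on this event.

	Suppose that a $\gamma$-cohesive solution exists. It has no vortices, so its angles have the form $p^*+\nabla\phi$, with $p^*\in[-\gamma,\gamma]^2$ and $\phi$ real and periodic. By uniqueness in (\ref{Corrector}), it lifts on $B_0$ to $\theta=p^*\cdot x+\phi_{p^*}$, up to a constant.

	Let $p\in\mathcal N$ be nearest to $p^*$. Subtracting the equations for $\phi_{p^*}$ and $\phi_p$ and testing with their difference gives $\|\nabla(\phi_{p^*}-\phi_p)\|_{2,B_0}\lesssim|p^*-p|\leq\eps$. The Poincar\'e inequality, (G1) and (G2) now give $\Exc(\theta,B_0,p)\leq2\eps\Lambda$.

	Of the two children provided by (G3), at least one is excellent. By Lemma~\ref{lem:Step}, the bound $\Exc\leq2\eps\Lambda$ holds on that child with a new wave vector $p'\in\mathcal N$. Since $\Lambda=o(\log m)$,
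	\[
		p_1'\geq p_1+c_1\eps\log m-C\eps\Lambda\geq p_1+\tfrac12c_1\eps\log m.
	\]
	We repeat this through all $n$ generations. The wave vectors remain in $[-2,2]^2$, and so $\frac12c_1\eps n\log m\leq4$. Hence $K\geq c\log L$ for a constant $c>0$ depending only on $\gamma$, which completes the proof.
\end{proof}

\section{Discussion}\label{sec:Discussion}

We have shown that on the square lattice the cut condition decides the existence of a stable phase-locked solution up to an absolute constant. For independent frequencies this gives the threshold $(\log L)^{3/4}$. The proof of Theorem~\ref{thm:Cohesive} explains why cohesive solutions need more coupling: their local wave vector follows the linear response from one scale to the next, and along a suitable sequence of squares these responses add up. The minimizers of Section~\ref{sec:Existence} are free to form vortices, and in the intermediate range they do.

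Our results concern orders of growth, and we have not identified a limiting constant. The two thresholds differ only by a factor of order $(\log L)^{1/4}$, so there is no conflict with simulations such as those in \cite{Lee}. Theorem~\ref{thm:Cut} provides a trapping neighbourhood whose size does not depend on $L$, but it does not say whether the in-phase initial condition, or a random one, leads to locking. We also make no claim about partial entrainment at fixed $K$, in which only a fraction of the oscillators share a frequency.

It would be interesting to know whether the deterministic criterion holds on the triangular lattice or on $\Z^3$. Edges there have effective resistance $\frac13$, so neither Lemma~\ref{lem:Barrier} nor Proposition~\ref{prop:Networks} applies. Another open case is the Lambda-Omega lattice with random frequencies. There the amplitudes multiply the frequencies in the locking equation, and the flow $J$ can no longer be chosen in advance.

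\end{document}
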